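# The ℓ²-Betti numbers of hyperplane complements, by counting cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis, Januszkiewicz and Leary showed that the complement of a rank $l$ affine hyperplane arrangement has nonzero $\ell^2$-Betti number at most in degree $l$. We give a short new proof. Extracting $k$-th roots gives a covering with $k^{l+1}$ sheets. By Lefschetz slicing and Bézout's inequality, this covering needs only $O(k^{i+1})$ cells of dimension $i$. Letting $k\to\infty$ gives the vanishing.

## 1. Introduction

Let $\mathcal A$ be a finite set of affine hyperplanes in $\mathbb C^n$, with union $\Sigma$ and complement $M$. Its *rank* $l$ is the largest codimension of a nonempty intersection of its hyperplanes. Equivalently, $l$ is the dimension of the span of the linear parts of their equations. Put
$$\beta(\mathcal A)=\operatorname{rank}H_l(\mathbb C^n,\Sigma)=\operatorname{rank}\widetilde H_{l-1}(\Sigma).$$
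Write $b_i^{(2)}(M)$ for the $i$-th $\ell^2$-Betti number of the universal cover of $M$.

**Theorem A** (Davis–Januszkiewicz–Leary [DJL]). *We have $b_i^{(2)}(M)=0$ for $i\ne l$, and $b_l^{(2)}(M)=\beta(\mathcal A)$.*

### Previous proofs

I know of three approaches.

1. **Open covers.** The original proof [DJL] covers $M$ by complements of central arrangements. It runs a Mayer–Vietoris spectral sequence with von Neumann algebra coefficients, modulo modules of dimension zero. Davis [Da] later pointed out that the coefficient system on the nerve is not evidently constant. He proposed a repair using a different cover and a spectral sequence for posets of spaces.

2. **Circle-valued Morse theory.** Kohno and Pajitnov [KP] showed that, up to homotopy, $M$ is obtained by attaching $l$-cells to a manifold fibred over the circle. Their proof rests on gradient estimates for $\prod_H|f_H|^{\alpha_H}$ near all strata of $\Sigma$, where $f_H$ is an equation of $H$. Lück's mapping torus theorem [L1] then gives the vanishing. Liu, Maxim and Wang [LMW] proved both this structure theorem and the $\ell^2$-vanishing for all smooth closed subvarieties of algebraic tori.

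3. **Compactification.** Denham and Suciu [DS] proved the vanishing for a class of hypersurface arrangements. They use wonderful models, the topology of Stein manifolds, and a spectral sequence.

### What is new

Each of those proofs finds $\ell^2$-acyclic subspaces of $M$ and compares their cohomology with that of $M$. The proof below replaces this with one explicit finite covering and one inequality (Section 2). To my knowledge this argument is new.

It needs no local coefficients, spectral sequence, compactification, fibration over the circle, or analysis near $\Sigma$. It uses only the following basic properties of $\ell^2$-Betti numbers [L2, Theorem 1.35]. Here $X$ has the homotopy type of a finite CW complex, and if $X$ is disconnected we sum over its components.

* **(a)** If $X$ is homotopy equivalent to a finite complex with $c_i$ cells of dimension $i$, then $0\le b_i^{(2)}(X)\le c_i$.
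* **(b)** If $X'\to X$ is a covering with $m<\infty$ sheets, then $b_i^{(2)}(X')=m\,b_i^{(2)}(X)$.
* **(c)** $\sum_i(-1)^ib_i^{(2)}(X)=\chi(X)$.

The geometric input is a cell count that has nothing to do with arrangements or $\ell^2$-theory.

**Lemma 1.** *Let $P$ be a polynomial of degree at most $D$ on $\mathbb C^{l+1}$, with $dP\neq0$ at every point of $X=\{P=0\}$. Then $X$ is homotopy equivalent to a CW complex of dimension at most $l$, with at most $D^{i+1}$ cells of each dimension $i$.*

This is classical Lefschetz theory; compare [ST, §3] and [DP, Theorem 1]. So that no work is hidden, Section 3 proves it from Sard's theorem, Bézout's inequality and basic Morse theory. Section 4 identifies the one remaining $\ell^2$-Betti number with $\beta(\mathcal A)$.

The idea of playing (a) against (b) comes from Lück's proof of the mapping torus theorem [L1]. Root coverings of arrangement complements go back at least to Hirzebruch [Hi]. Roy Choudhury and Shuddhodan [RS] use related Lefschetz estimates for étale cohomology along isogeny towers of abelian varieties.

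## 2. The vanishing

Choose $l$ hyperplanes of $\mathcal A$ whose equations have independent linear parts, and use these equations as the first affine coordinates $z_1,\dots,z_l$. Every hyperplane of $\mathcal A$ then has an equation in $z_1,\dots,z_l$ alone. Let $Q$ be the product of all these equations. Then $z_1\cdots z_l$ divides $Q$, and
$$M=U\times\mathbb C^{n-l},\qquad U=\{z\in\mathbb C^l: Q(z)\ne0\}.$$
So $M\simeq U$, and the following proposition applies.

**Proposition 2.** *Let $Q\in\mathbb C[z_1,\dots,z_l]$ be any nonzero polynomial divisible by $z_1\cdots z_l$, and let $U=\{Q\neq0\}\subset\mathbb C^l$. Then $b_i^{(2)}(U)=0$ for $i\ne l$, and $b_l^{(2)}(U)=(-1)^l\chi(U)$.*

*Proof.* Let $N=\deg Q$. For $k\ge1$ put
$$X_k=\{(t,w)\in\mathbb C\times\mathbb C^{l}\;:\;t^k\,Q(w_1^k,\dots,w_l^k)=1\}.$$
The defining polynomial has degree $(N+1)k$, and on $X_k$ its $t$-derivative is $k/t\ne0$. So Lemma 1 applies to $X_k$. In particular $U\cong X_1$ is homotopy equivalent to a finite complex of dimension at most $l$. Hence $b_i^{(2)}(U)=0$ for $i>l$.

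Consider the map
$$X_k\to U,\qquad (t,w)\mapsto(w_1^k,\dots,w_l^k).$$
A point above $z\in U$ is a choice of $k$-th roots of the $l+1$ numbers $1/Q(z),z_1,\dots,z_l$. These numbers are all nonzero, so the map is a covering with $k^{l+1}$ sheets. By (b), (a) and Lemma 1,
$$k^{l+1}\,b_i^{(2)}(U)\;=\;b_i^{(2)}(X_k)\;\le\;\big((N+1)k\big)^{i+1}.$$
Letting $k\to\infty$ gives $b_i^{(2)}(U)=0$ for $i<l$. The value in degree $l$ follows from (c). ∎

The linearity of the factors of $Q$ was not used. So the same argument covers the complement of any hypersurface in $(\mathbb C^*)^l$, including toric arrangements. That statement is also a case of [LMW].

## 3. Proof of Lemma 1

We use two standard theorems.

**Bézout's inequality** [F, Example 8.3.1]. A system of $m$ polynomial equations of degree at most $D$ in $\mathbb C^m$ has at most $D^m$ isolated solutions.

**Morse theory** ([M, §3], [P]). Let $X$ be a submanifold of Euclidean space that is closed as a subset. Let $f:X\to\mathbb R$ be smooth with finitely many critical points, all nondegenerate. Suppose that $\|\nabla f\|\ge\varepsilon>0$ outside a compact set. If $c$ is below all critical values, then $X$ is homotopy equivalent to $\{f\le c\}$ with one cell attached for each critical point. The dimension of the cell is the index of the point.

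(Milnor assumes compactness so that the flow of $\nabla f/\|\nabla f\|^2$ exists between critical levels. Here the flow exists because this field is bounded away from the critical points, and the same proof applies.)

We prove the lemma by induction on $l$. If $l=0$, then $X$ consists of at most $D$ points. Let $l\ge1$. We will build $X$ from a smooth hyperplane section by attaching at most $D^{l+1}$ cells of dimension $l$.

**Step 1: choosing a linear form.** Consider the polynomial map
$$\gamma:X\times\mathbb C\to(\mathbb C^{l+1})^\vee,\qquad\gamma(x,\lambda)=\lambda\,dP_x,$$
with values in the space of linear forms. Its source has dimension $l+1$. So any $l+2$ polynomial functions on the source satisfy a nonzero polynomial relation: multiply together one relation for each irreducible component. In particular, each coordinate $x_j$ satisfies an identity
$$a_j(\gamma)\,x_j^{m_j}+(\text{lower powers of }x_j\text{, with coefficients polynomial in }\gamma)=0,$$
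where $a_j$ is a nonzero polynomial. Choose a closed ball $B\subset(\mathbb C^{l+1})^\vee\setminus\{0\}$ on which no $a_j$ vanishes. The identities show that $x$ is bounded on $\gamma^{-1}(B)$. In other words, the line $\mathbb C\,dP_x$ misses $B$ for all $x$ outside a compact set $K\subset X$.

By Sard's theorem, $\gamma$ has a regular value $\xi$ in the interior of $B$. Put $f=\operatorname{Re}\xi|_X$. Since $T_xX=\ker dP_x$, for $x\notin K$ we have
$$\|\nabla f(x)\|=\big\|\xi|_{T_xX}\big\|=\operatorname{dist}(\xi,\mathbb C\,dP_x)\ge\operatorname{dist}(\xi,\partial B)>0.\tag{1}$$

**Step 2: the critical points.** Take linear coordinates $x_0,\dots,x_l$ with $x_0=\xi$, and write $P_r$, $P_{rs}$ for partial derivatives. The functions $f$ and $\xi|_X$ have the same critical points, namely the solutions of
$$P=P_1=\dots=P_l=0.\tag{2}$$
At a solution $x$ we have $P_0\ne0$. So $x_1,\dots,x_l$ are local coordinates on $X$, and $\gamma(x,\lambda)=\xi$ for $\lambda=1/P_0$.

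Let $S=(P_{rs}(x))_{1\le r,s\le l}$. In the coordinates $\lambda,x_1,\dots,x_l$, the Jacobian determinant of $\gamma$ at this point is $P_0\lambda^l\det S$. As $\xi$ is a regular value, $S$ is invertible. Differentiating $P=0$ twice shows that the complex Hessian of $\xi|_X$ at $x$ is $-S/P_0$.

The real part of a nondegenerate complex quadratic form in $l$ variables has signature $(l,l)$. So every critical point of $f$ is nondegenerate of index $l$. In particular the solutions of (2) are isolated, and by Bézout there are at most $D^{l+1}$ of them.

Fix a real number $c$ below all critical values of $f$. By (1) and Morse theory, $X$ is homotopy equivalent to $X^c=\{f\le c\}$ with at most $D^{l+1}$ cells of dimension $l$ attached.

**Step 3: retracting onto a hyperplane section.** Away from the critical points, let $V(x)\in T_xX$ be the shortest vector with $\xi(V(x))=1$. This is a smooth vector field of length $1/\|\nabla f\|$. It is bounded on $X^c$, by (1) and because the compact set $K\cap X^c$ contains no critical point.

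Given $x\in X^c$, put $a=c-\xi(x)\in\mathbb C$ and follow the field $aV$ from $x$ for unit time. Along the trajectory, $\xi$ moves along the segment from $\xi(x)$ to $c$. So the trajectory stays in the closed set $X^c$, has bounded speed, and exists for the whole time. This defines a deformation retraction of $X^c$ onto $Y=X\cap\{\xi=c\}$.

The set $Y\subset\mathbb C^l$ is defined by the polynomial $P(c,x_1,\dots,x_l)$, of degree at most $D$. Its differential does not vanish on $Y$, because $Y$ contains no solution of (2). By induction, $Y$ is homotopy equivalent to a (possibly empty) complex of dimension at most $l-1$ with at most $D^{i+1}$ cells of dimension $i$. Attaching the $l$-cells of Step 2, with attaching maps made cellular, gives the required complex. ∎

## 4. The Euler characteristic

By Section 2, the only $\ell^2$-Betti number of $M$ that can be nonzero is $b_l^{(2)}(M)=(-1)^l\chi(M)$. The next lemma therefore completes the proof of Theorem A. It is standard. Its first assertion goes back to Folkman [Fo], and the proof is the usual deletion–restriction induction, also used in [DJL].

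**Lemma 3.** *The group $H_*(\mathbb C^n,\Sigma)$ is free abelian and concentrated in degree $l$, and $\chi(M)=(-1)^l\beta(\mathcal A)$.*

*Proof.* Induct on $|\mathcal A|$. If $\mathcal A$ is empty, then $l=0$ and $\chi(M)=\beta(\mathcal A)=1$. If $|\mathcal A|=l>0$, the hyperplanes can be taken to be coordinate hyperplanes. Then $\Sigma$ is contractible and $M=(\mathbb C^*)^l\times\mathbb C^{n-l}$, so $H_*(\mathbb C^n,\Sigma)=0$ and $\chi(M)=0$.

If $|\mathcal A|>l$, choose $E\in\mathcal A$ such that $\mathcal A'=\mathcal A\setminus\{E\}$ still has rank $l$. The nonempty intersections of $E$ with members of $\mathcal A'$ form an arrangement $\mathcal A''$ in $E$, of rank $l-1$. Use primes for the corresponding unions and complements.

Excision gives $H_*(\Sigma,\Sigma')\cong H_*(E,\Sigma'')$. By induction, the sequence of the triple $(\mathbb C^n,\Sigma,\Sigma')$ gives $H_i(\mathbb C^n,\Sigma)=0$ for $i\ne l$, and an exact sequence
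$$0\to H_l(\mathbb C^n,\Sigma')\to H_l(\mathbb C^n,\Sigma)\to H_{l-1}(E,\Sigma'')\to0.$$
So the middle group is free, and $\beta(\mathcal A)=\beta(\mathcal A')+\beta(\mathcal A'')$.

Finally, $M''$ is a closed complex submanifold of $M'$ of codimension one, with complement $M$. The Thom isomorphism $H_i(M',M)\cong H_{i-2}(M'')$ gives
$$\chi(M)=\chi(M')-\chi(M'')=(-1)^l\big(\beta(\mathcal A')+\beta(\mathcal A'')\big)=(-1)^l\beta(\mathcal A).\qquad∎$$

**Remark (the module form).** Let $\pi=\pi_1(M)$ and $\beta=\beta(\mathcal A)$. In [DJL, Theorem 6.2] the result is also phrased as
$$H^*(M;\mathcal N\pi)\cong H^*(\mathbb C^n,\Sigma)\otimes\mathcal N\pi$$
modulo modules of dimension zero, with a pair of nerves in place of $(\mathbb C^n,\Sigma)$. This follows formally from the above.

Take the $\ell^2$-cochain complex of a finite model of $M$, with coboundary $\delta$ and reduced cohomology $\mathcal H^*$. Let $C^+$ be the sum of its terms of degree congruent to $l$ mod $2$, and $C^-$ the sum of the others. By the vanishing, $\delta+\delta^*:C^+\to C^-$ has kernel $\mathcal H^l$ and dense image. Polar decomposition and Lemma 3 give
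$$\mathcal H^l\oplus C^-\cong C^+\cong(\ell^2\pi)^{\beta}\oplus C^-.$$
Finitely generated Hilbert $\mathcal N\pi$-modules satisfy cancellation [L2, Theorems 6.24 and 9.13], so $\mathcal H^l\cong(\ell^2\pi)^\beta$. Each $H^i(M;\mathcal N\pi)$ is the direct sum of a module of dimension zero and the projective module corresponding to $\mathcal H^i$ [L2, Theorems 6.7 and 6.24]. With Lemma 3, this gives the stated isomorphism.
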